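\documentclass[amsmath,amssymb]{revtex4}
\def\cL{\mathcal{L}}
\def\rme{\mathrm{e}}
\def\Real{\operatorname{Re}}
\def\Imag{\operatorname{Im}}
\def\Var{\operatorname{Var}}
\def\av#1{\langle #1\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\title{Response maxima in modulated turbulence: Exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear response of turbulence to a modulated energy input rate is analyzed without closure, for Galerkin truncations of the Navier-Stokes equation and for cascade models, with an arbitrarily weak noise acting on each mode. We derive a sum rule which forces the compensated response amplitude to have a maximum as soon as the crossover frequency exceeds $\pi\nu k_f^2$, where $\nu$ is the viscosity and $k_f$ the largest forced wave number. For models with local interactions, among them the GOY shell model and the reduced wave vector set approximation (REWA), we show that fluctuations do not wash out the higher maxima and minima. If the moments and the frequency spectrum of the energy stay bounded for $\nu\to0$, the number of extrema tends to infinity, and any given number of them keeps a finite height. The heights fall off faster than any power of the frequency. For the dyadic shell model, the corresponding oscillations of the in-phase and out-of-phase response are proved without any assumption on the statistics.
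\end{abstract}
\maketitle

\section{Motivation}
\label{sec1}

Tidal currents, arterial flow, and the flow in a piston engine all receive their energy periodically. In three dimensional turbulence this energy enters at large scales and has to pass through the cascade before viscosity removes it. The dissipation therefore lags behind the input. The simplest probe of this lag is an energy input rate
\be
e_{in}(t)=\epsilon_0(1+e\sin\omega t),\qquad e\ll1 .
\label{ein}
\ee
To first order in $e$ the mean energy is then $E_0[1+eA\sin(\omega t+\Phi)]$, which defines the response amplitude $A(\omega)$ and the phase shift $\Phi(\omega)$.

Von der Heydt, Grossmann, and Lohse \cite{I} treated this problem in a mean-field theory with a sharp cascade time. They found a plateau of $A$ at low frequencies, a $1/\omega$-decay at high frequencies, and an unending sequence of maxima and minima. In simulations of the GOY shell model and of REWA \cite{II}, the same authors saw only one maximum, most clearly in the compensated amplitude $\omega A$. They concluded that fluctuations erase all the others in these models.

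Evidence for a response maximum has also been found in experiments \cite{cad,cek}. In the direct numerical simulations of Kuczaj, Geurts, and Lohse \cite{kuc}, at Taylor Reynolds numbers 50 and 100, $\omega A$ exceeds its limit by about 35\%. With sufficiently broad forcing no maximum was seen \cite{kuc2}. Higher Reynolds numbers have been reached with closures. Bos, Clark, and Rubinstein \cite{bos} obtained an $\omega^{-3}$ range in the response of the dissipation rate, caused by distant interactions. Rubinstein and Bos \cite{rub} noted that a closure with $n$ local cascade steps gives $\omega^{-n}$ instead.

To our knowledge, neither the existence of the main maximum nor the fate of the higher ones has been derived from the equations of motion. We address both questions here, keeping all turbulent fluctuations. We use the constant-power forcing of Ref.~\cite{II} and add a weak noise to each mode, as was done for shell models in Ref.~\cite{mat}. The noise makes the linear response well defined. It may be arbitrarily weak, but it is kept fixed as $\nu\to0$.

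Our results concern the compensated response
\be
S(i\omega)=i\,\frac{\omega E_0}{\epsilon_0}\,A(\omega)\,\rme^{i\Phi(\omega)} .
\label{Sdef}
\ee
Up to normalization, $|S|$ is the quantity in the compensated plots of Refs.~\cite{II,kuc}, and ``maximum'' will always mean a maximum of $|S|$. We define the crossover frequency by
\be
\omega_c=2\Big[\int_0^\infty |S(i\omega)|^2\,\frac{d\omega}{\omega^2}\Big]^{-1}.
\label{wc}
\ee
For a plateau joined directly to the $1/\omega$-decay, $|S|=\min(\omega/\omega_1,1)$, this gives $\omega_c=\omega_1$. Brackets $\av{\cdot}$ denote averages in the unmodulated stationary state. A constant is called {\it uniform} if it depends neither on $\nu$ nor on the wave number cutoff. We write $\ln_\pm y=\max(\pm\ln y,0)$.

\medskip\noindent
{\bf Result 1 (main maximum).} {\it For the Navier-Stokes equation with any cutoff, and for all cascade models considered below, $S(0)=0$, $S(i\infty)=1$, and
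\be
\int_0^\infty\ln_+|S(i\omega)|\,d\omega\ \ge\ \omega_c-\pi\nu k_f^2,
\qquad
\omega_c\ \ge\ \frac{c}{(1+\av{E^4})^{3/2}},
\label{res1}
\ee
with a uniform $c>0$. In particular, $|S|$ has a maximum above $1$ whenever $\omega_c>\pi\nu k_f^2$. This is the case for all small $\nu$ if $\av{E^4}=o(\nu^{-2/3})$.}
\medskip

For the higher maxima we consider {\it local} models, in which every mode belongs to finitely many triads. The cutoff is chosen as a function of $\nu$. We use two hypotheses on the unmodulated flow:
\begin{itemize}
\item[(H1)] Each moment $\av{E^p}$ is uniformly bounded.
\item[(H2)] The frequency spectrum of the fluctuations of $E$ is uniformly bounded.
\end{itemize}
They express Kolmogorov's assumption that the large scales become independent of the viscosity, and they put no restriction on small scale intermittency. Given (H1), a bounded integral correlation time $\int_0^\infty|\mathrm{corr}(E(t),E(0))|\,dt$ suffices for (H2).

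We say that a real function $h_\nu(\omega)$ {\it oscillates persistently} if for every $M$ there are $\eta,\Omega,\nu_0>0$ with the following property. For each $\nu<\nu_0$ there are frequencies
\be
0<\omega_0<\dots<\omega_{2M}<\Omega
\quad\mbox{with}\quad(-1)^{n+1}h_\nu(\omega_n)\ge\eta .
\label{osc}
\ee

\medskip\noindent
{\bf Result 2 (higher maxima).} {\it Consider a local model, such as GOY or REWA.

(a) Under (H1), both $\Real S-1$ and $\Imag S$ oscillate persistently.

(b) Under (H1) and (H2), $\ln|S|$ oscillates persistently. Thus, for every $M$ and all small $\nu$, $|S|$ has $M$ maxima of height at least $\rme^{\eta}$, separated by minima of height at most $\rme^{-\eta}$. Moreover, for every $m$ there is a uniform $C_m$ such that
\be
|S(i\omega)-1|\le C_m\big(\nu\,\omega^{-1}+\omega^{-m}\big),\qquad\omega\ge1 .
\label{res2}
\ee}

\noindent
{\bf Result 3 (two shell models).} {\it (a) In the GOY model, suppose that more than one third of the mean dissipation occurs outside the forced shell. Then, however weak the noise, $|S|$ has a maximum above $1$. At fixed $\nu$ it crosses the value $1$ only finitely often.

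(b) The dyadic model, cut off at a wave number comparable to the Kolmogorov wave number, satisfies (H1). Result 2(a) therefore holds for it unconditionally.}
\medskip

In section \ref{sec2} we set up the equations, calculate the linear response, and derive Result 1. Section \ref{sec3} deals with the local models and contains the derivations of Results 2 and 3. Conclusions are drawn in section \ref{sec4}.

\section{Modulated turbulence in the truncated Navier-Stokes equation}
\label{sec2}

\subsection{Stationary properties}

We work in fixed units with $0<\nu\le1$. The incompressible velocity field in a periodic box is expanded in real orthonormal Fourier modes with wave numbers $k_j>0$, and the first $D$ amplitudes $u_j$ are retained. They obey the It\^o equations
\be
du_j=\big[B_j(u)-\nu k_j^2u_j+F_j\big]dt+\sigma_j\,dw_j ,
\label{sde}
\ee
with independent Wiener processes $w_j$. The nonlinearity $B$ is quadratic and satisfies $u\cdot B=0$. The energy and the dissipation rate are $E=|u|^2/2$ and $\epsilon=\nu\sum_jk_j^2u_j^2$.

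Let $x$ be the projection of $u$ on a fixed set of forced modes, all with $k_j\le k_f$, and let $r=|x|$. The force is
\be
F=\big(e_{in}(t)-\epsilon_\sigma\big)\frac{x}{r^2},
\qquad \epsilon_\sigma=\frac12\sum_j\sigma_j^2 .
\label{force}
\ee
The term $\epsilon_\sigma$ compensates the power of the noise, so that the mean input is exactly (\ref{ein}). Without noise, (\ref{force}) is the forcing of Ref.~\cite{II}.

On the unforced modes the $\sigma_j$ are positive constants. On the forced modes we take $\sigma_j=\sigma r/\sqrt{1+r^2}$ with $\sigma>0$, so that the noise vanishes where $F$ is singular. These amplitudes do not depend on $\nu$ or $D$. We require only that $\epsilon_\sigma\le\epsilon_0/4$ and $|e|\le1/4$. The state space is $\{r>0\}$, or $\{x>0\}$ if a single real mode is forced.

We need one more property of $B$. The transfer $x\cdot B$ is the volume average of $u_au_b\partial_ax_b$, and $x$ contains a fixed number of modes. Hence
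\be
|x\cdot B|\le C\,rE
\label{xB}
\ee
with a uniform $C$. This section applies to every energy conserving quadratic model that satisfies (\ref{xB}).

Let $\cL=\sum_j(b_j\partial_j+\frac12\sigma_j^2\partial_j^2)$ be the generator of (\ref{sde}) for $e=0$, where $b_j$ is the drift. With modulation the generator is
\be
\cL_t=\cL+e\epsilon_0\sin(\omega t)\,X,\qquad X=r^{-2}\,x\cdot\nabla ,
\ee
and the energy balance reads
\be
XE=1,\qquad \cL E=\epsilon_0-\epsilon .
\label{bal}
\ee
We have $e_{in}-\epsilon_\sigma\ge\epsilon_0/2$, and $\sigma_j\le\sigma r$ on the forced modes. Together with (\ref{xB}) and Young's inequality this gives, for $p>0$,
\be
\cL_t\, r^{-p}\le-\frac{p\epsilon_0}{2}r^{-p-2}+C_p\big(Er^{-p-1}+r^{-p}\big)
\le-\frac{p\epsilon_0}{4}r^{-p-2}+C_p'\big(1+E^{p+2}\big).
\label{neg}
\ee
The weight $W=1+E+r^{-2}$ therefore obeys
\be
\cL W\le CW^4,\qquad \sum_j\sigma_j^2(\partial_jW)^2\le CW^3 .
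\label{W}
\ee
The constants in (\ref{neg}) and (\ref{W}) are uniform. In $\cL W$ the dissipation rate appears with a minus sign and has been dropped.

Now fix $\nu$ and $D$. Since $\epsilon\ge2\nu k_{min}^2E$, Eqs.~(\ref{bal}) and (\ref{neg}) show that $V=1+E^{p+3}+r^{-p}$ satisfies $\cL_tV\le C-cV$, with constants that need not be uniform. The sublevel sets of $V$ are compact in the state space. The state space is connected, and the noise is smooth and nondegenerate on it. Under these conditions the solutions exist for all times, and the unmodulated process has a unique stationary state with $\av V<\infty$. Furthermore,
\be
|\rme^{t\cL}\phi-\av\phi|\le C'\rme^{-c't}\,V\qquad\mbox{for all } |\phi|\le V,
\label{mix}
\ee
with some $c'>0$; see Theorems 2.1 and 6.1 of Ref.~\cite{mt}. As $p$ is arbitrary, all moments of $W$ are finite.

We call a smooth function {\it tempered} if it and each of its derivatives are bounded by a constant times a power of $W$. For tempered $\phi$, It\^o's formula gives $\av{\cL\phi}=0$. In particular, (\ref{neg}) yields the uniform bound
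\be
\av{r^{-p-2}}\le C_p\big(1+\av{E^{p+2}}\big).
\label{negmom}
\ee

For tempered $\phi$ and $\Real s\ge0$ we define
\be
f_\phi=\int_0^\infty \rme^{-st}\big(\rme^{t\cL}\phi-\av\phi\big)dt,
\qquad\mbox{so that}\qquad (s-\cL)f_\phi=\phi-\av\phi .
\label{resolv}
\ee
This function is again tempered. Indeed, (\ref{mix}) bounds it by a power of $W$. Near a point $u^0$, substitute $u_j=u_j^0+cW(u^0)^{-2}\sigma_j(u^0)z_j$ with a small constant $c$, and multiply the equation by $c^2W(u^0)^{-4}$. On $|z|\le1$ it is then uniformly elliptic, and the derivatives of its coefficients are bounded independently of $u^0$. The interior Schauder estimates \cite{gt} bound every derivative of $f_\phi$ by a power of $W(u^0)$. These estimates are locally uniform in $s$ for $\Real s>-c'$, where $f_\phi$ is analytic in $s$.

\subsection{Modulated energy input rate}

We switch on the modulation in the stationary state and write $\av\cdot_t$ for the ensemble average at time $t$. Because $\cL_tV\le C-cV$, the average of any tempered function is bounded in $t$ and $e$. Taking $s=i\lambda$ in (\ref{resolv}), we find
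\be
\frac{d}{dt}\big[\rme^{-i\lambda t}\av{f_\phi}_t\big]
=\rme^{-i\lambda t}\big[\av\phi-\av\phi_t+e\epsilon_0\sin(\omega t)\av{Xf_\phi}_t\big].
\label{lin}
\ee
The long time average of the left side vanishes. Hence every Fourier component of $\av\phi_t-\av\phi$ is $O(e)$. This applies also to the observable $Xf_E$. In (\ref{lin}) with $\phi=E$ and $\lambda=\omega$ we may thus replace $\av{Xf_E}_t$ by $\av{Xf_E}$, with an error $O(e^2)$ in the time average. With the susceptibilities
\be
\chi_\phi(s)=\av{Xf_\phi}
\ee
we obtain $A\rme^{i\Phi}=(\epsilon_0/E_0)\chi_E(i\omega)$, where $E_0=\av E$. The compensated response (\ref{Sdef}) is therefore the value at $s=i\omega$ of
\be
S(s)=s\chi_E(s).
\ee
This function is analytic in a neighborhood of $\Real s\ge0$, is real for real $s$, and vanishes at $s=0$.

The response is bounded by the fluctuations. For real $\phi$ with autocovariance $C_\phi(t)$, set
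\be
P_\phi(s)=2\Real\int_0^\infty\rme^{-st}C_\phi(t)\,dt .
\ee
On the imaginary axis this is the frequency spectrum of $\phi$. Fourier inversion gives
\be
\int_{0}^\infty P_\phi(\delta+i\omega)\,d\omega=\pi\Var\phi\qquad(\delta\ge0).
\label{pars}
\ee
From $\av{\cL|f_\phi|^2}=0$ and (\ref{resolv}) we get
\be
\sum_j\av{\sigma_j^2|\partial_jf_\phi|^2}=P_\phi(s)-2\Real s\,\av{|f_\phi|^2}\le P_\phi(s).
\label{dir}
\ee
The Cauchy-Schwarz inequality and (\ref{negmom}) now yield
\be
|\chi_\phi(s)|^2\le\kappa\,P_\phi(s),\qquad
\kappa=\sigma^{-2}\av{r^{-2}+r^{-4}}\le C\big(1+\av{E^4}\big),
\label{fri}
\ee
with a uniform $C$. This is a case of Dechant's finite-frequency fluctuation-response inequality \cite{dec}. At fixed $\nu$ and $D$, Eqs.~(\ref{mix}) and (\ref{fri}) show that each $\chi_\phi$ is bounded in $\Real s\ge0$.

Partial integration in (\ref{resolv}) gives $s\chi_\phi=\av{X\phi}+\chi_{\cL\phi}$. Starting from (\ref{bal}) and iterating, we obtain
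\be
S=1-\chi_\epsilon=1-\frac{\gamma+\chi_{\cL\epsilon}}{s}
=1-\frac\gamma s-\frac{\gamma_1}{s^2}+O(|s|^{-3}),
\label{exp}
\ee
where
\be
\gamma=\av{X\epsilon}\le2\nu k_f^2,\qquad\gamma_1=\av{X\cL\epsilon}.
\ee
Thus $A\simeq\epsilon_0/(E_0\omega)$ at high frequencies, which is the $1/\omega$-decay of Refs.~\cite{I,II,kuc,bos}. What matters for the maximum is that $\gamma$ is small. Energy that has just been injected is still in the forced modes, where viscosity hardly acts.

\subsection{The main response maximum}

We use the idea behind Bode's sensitivity integral in control theory \cite{bode}. Dispersion relations for the response of nonequilibrium steady states have been discussed in general by Ruelle \cite{rue}.

Since $S$ is bounded and analytic in the right half-plane, the Poisson-Jensen inequality \cite{gar} gives, for real $s>0$,
\be
\ln|S(s)|\le\frac2\pi\int_0^\infty\frac{s}{s^2+\omega^2}\ln|S(i\omega)|\,d\omega .
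\ee
The function $\ln|S(i\omega)|$ is integrable, because its singularities are logarithmic and it is $O(\omega^{-2})$ by (\ref{exp}). We multiply by $s$ and let $s\to\infty$. The left side tends to $-\gamma$, and we arrive at the sum rule
\be
\int_0^\infty\ln_+|S|\,d\omega\ \ge\ \int_0^\infty\ln_-|S|\,d\omega-\frac{\pi\gamma}{2}.
\label{bode}
\ee
Up to a viscous correction, the deficit of $|S|$ on the plateau must be made up by an excess at other frequencies.

To bound the deficit we use $-\ln y\ge(1-y^2)/2$. For $\omega<\omega_c$ we take $y=\omega_c|\chi_E|$. For $\omega>\omega_c$ we take $y=|S|$ and multiply by $\omega_c^2/\omega^2\le1$. This gives
\be
\ln_-|S|\ \ge\ -\frac{\omega_c^2}{2}|\chi_E|^2+
\begin{cases}\ln(\omega_c/\omega)+1/2,&\omega<\omega_c,\\ \omega_c^2/(2\omega^2),&\omega>\omega_c.\end{cases}
\ee
By (\ref{wc}) the first term integrates to $-\omega_c$, while the second integrates to $2\omega_c$. Inserting this in (\ref{bode}) proves the first inequality in (\ref{res1}), in which the noise strength does not appear. Equations (\ref{pars}) and (\ref{fri}) give $\omega_c\ge2/(\pi\kappa\Var E)$, and $\Var E\le\av{E^4}^{1/2}$. This proves the second inequality and completes Result 1.

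The threshold $\omega_c>\pi\nu k_f^2$ is nearly optimal. For $B=0$, with all forced modes at $k_f$, one has $S=s/(s+2\nu k_f^2)$. This response has no maximum, and its $\omega_c$ lies below the threshold only by the factor $8/\pi^2$.

The height of the maximum can be bounded as well. Let $\psi=\chi_{\cL\epsilon}(i\omega)$ and $Q=\pi\kappa\av{(\cL\epsilon)^2}$, so that $\int_0^\infty|\psi|^2d\omega\le Q$. From (\ref{exp}),
\be
\ln|S|\le\tfrac12\big(|S|^2-1\big)\le\frac{|\psi|}{\omega}+\frac{\gamma^2+|\psi|^2}{\omega^2}.
\ee
We integrate this over $\omega>\Omega$ and subtract it from (\ref{res1}). For every $\Omega>0$ we find
\be
\Omega\,\max_{\omega\le\Omega}\ln_+|S|\ \ge\ \omega_c-\pi\nu k_f^2-\sqrt{\frac Q\Omega}-\frac{\gamma^2}{\Omega}-\frac{Q}{\Omega^2}.
\ee
Here $\cL\epsilon$ is the drift of the volume averaged dissipation rate. If its mean square and $\av{E^4}$ stay bounded for $\nu\to0$, a fixed large $\Omega$ makes the right side uniformly positive for small $\nu$. The overshoot then keeps a finite height within a fixed range of frequencies.

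\section{Modulated turbulence in local cascade models}
\label{sec3}

\subsection{The GOY shell model and the reduced wave vector set approximation}

By a local model we mean a fixed infinite set of modes with energy conserving triad couplings, such that each mode belongs to finitely many triads. The model is truncated and driven as in (\ref{sde}). Inequality (\ref{xB}) holds because only finitely many triads contain a forced mode.

The GOY model \cite{goy} has complex amplitudes $u_n$, wave numbers $k_n=2^nk_0$, and
\be
B_n=i\big(k_nu_{n+1}^*u_{n+2}^*-\tfrac12k_{n-1}u_{n-1}^*u_{n+1}^*-\tfrac12k_{n-2}u_{n-1}^*u_{n-2}^*\big),
\label{goy}
\ee
with the standard energy conserving coefficients. We retain $N\ge3$ shells and force the first. This model is evidently local.

REWA \cite{rewa} is the Navier-Stokes equation restricted to the wave vectors $\bigcup_{l\ge0}2^lK_0$. Here $K_0$ is a finite set of nonzero integer vectors, of length at most $p_*$. Consider a triad with levels $l_1\le l_2\le l_3$. Its first vector is a nonzero sum or difference of two vectors in $2^{l_2}\mathbb Z^3$, so $2^{l_2}\le2^{l_1}p_*$. The triangle inequality gives $2^{l_3}\le2^{l_2+1}p_*$. Hence $l_3-l_1$ is bounded, and REWA is local too.

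\subsection{Modulated energy input rate}

In a local model a disturbance of the forced modes reaches the viscous range only through many steps. We show that each step costs a factor $1/s$, uniformly in the Reynolds number. Throughout this subsection $f=f_E$, $P=P_E$, and (H1) is assumed. All constants are uniform and independent of $s$ in $\Real s\ge0$. By (\ref{negmom}), all moments of $W$ are uniformly bounded.

A {\it local function} is a polynomial with fixed coefficients in finitely many $u_j$ and in $r^{-2}$, $(1+r^2)^{-1}$, $\nu$, and $\epsilon_\sigma$. It is bounded by $CW^a$ for some $a$. The $b_j$, the $\sigma_j^2$, and the derivatives of local functions are local functions. A {\it local operator} is a fixed finite sum $Y=\sum_{\alpha\ne0}c_\alpha\partial^\alpha$ with local functions $c_\alpha$. Terms containing modes beyond the cutoff are omitted, which affects none of the bounds.

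By Leibniz' rule,
\be
[\partial^\alpha,\cL]=\sum_j\sum_{0\ne\beta\le\alpha}\binom\alpha\beta
\Big[(\partial^\beta b_j)\partial_j+\tfrac12(\partial^\beta\sigma_j^2)\partial_j^2\Big]\partial^{\alpha-\beta}.
\label{comm}
\ee
Only finitely many $j$ contribute, independently of the cutoff. This is where locality is needed. We also have $[c,\cL]=-(\cL c)-\sum_j\sigma_j^2(\partial_jc)\partial_j$. Consequently $[Y,\cL]$ is a local operator whenever $Y$ is.

\subsubsection*{Derivative bounds}

We claim that for every $\alpha\ne0$ there are $q$ and $C$ with
\be
\av{W^{-q}|\partial^\alpha f|^2}\le C\big(1+P(s)\big).
\label{der}
\ee
The proof is by induction on $|\alpha|$ and is an integrated form of Bernstein's method for gradient estimates. For $|\alpha|=1$ the claim follows from (\ref{dir}), because $\sigma_j^{-2}\le C_jW$.

Assume (\ref{der}) for all orders up to $m$. Let $I$ be a finite set of modes containing the forced ones, and put
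\be
Z=\sum_\alpha|\partial^\alpha f|^2,\qquad
\Gamma=\sum_\alpha\sum_{j=1}^D\sigma_j^2|\partial_j\partial^\alpha f|^2,
\ee
where $\alpha$ runs over the multi-indices of order $m$ supported in $I$. Differentiating (\ref{resolv}) gives
\be
\cL Z=\Gamma+2\Real s\,Z-2\Real\sum_\alpha\overline{\partial^\alpha f}\,\big(\partial^\alpha E+[\partial^\alpha,\cL]f\big).
\label{LZ}
\ee
The imaginary part of $s$ has dropped out, and the term with $\Real s$ is nonnegative.

The terms in (\ref{comm}) have orders between $1$ and $m$, except for the second term with $|\beta|=1$. That term occurs only for forced $j$. It is therefore a local function times $\partial_j\partial^{\alpha'}f$, with $\alpha'$ of order $m$ and supported in $I$. By Young's inequality and $\sigma_j^{-2}\le CW$, all such terms together contribute at most $\Gamma/4+CW^aZ$ in modulus to (\ref{LZ}). Hence
\be
\cL Z\ge\tfrac34\Gamma-CW^aZ'
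\ee
for some $a\ge0$. Here $Z'\ge Z$ is $1$ plus a fixed finite sum of terms $|\partial^\beta f|^2$ with $1\le|\beta|\le m$.

Let $\rho=W^{-q}$. From (\ref{W}) we have $\cL\rho\ge-C\rho W^3$ and $\sum_j\sigma_j^2(\partial_j\rho)^2\le C\rho^2W$. Since $\sum_j\sigma_j^2(\partial_jZ)^2\le4Z\Gamma$, it follows that
\be
\Big|\sum_j\sigma_j^2\,\partial_j\rho\,\partial_jZ\Big|\le\tfrac14\rho\Gamma+C\rho WZ .
\ee
The function $\rho Z$ is tempered, so
\be
0=\av{\cL(\rho Z)}=\Big\langle\rho\,\cL Z+Z\,\cL\rho+\sum_j\sigma_j^2\,\partial_j\rho\,\partial_jZ\Big\rangle
\ge\tfrac12\av{\rho\Gamma}-C\av{W^{a+3-q}Z'} .
\ee
The exponent $a$ does not depend on $q$. For large $q$ the induction hypothesis therefore gives $\av{\rho\Gamma}\le C(1+P)$. Every derivative of order $m+1$ occurs in $\Gamma$ for a suitable $I$. Using $\sigma_j^{-2}\le C_jW$ once more completes the induction.

Combining (\ref{der}) with the Cauchy-Schwarz inequality and the moments of $W$, we obtain for every local operator
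\be
|\av{Yf}|\le C_Y\sqrt{1+P(s)} .
\label{Yf}
\ee

\subsubsection*{High frequency behavior}

Define local operators by $Y_0=X$ and $Y_{n+1}=[Y_n,\cL]$. For tempered $\phi$, stationarity gives $\av{Y_n\cL\phi}=\av{Y_{n+1}\phi}$. Applying $Y_n$ to (\ref{resolv}) we find $s\av{Y_nf}=\av{Y_nE}+\av{Y_{n+1}f}$, and therefore
\be
S(s)=1+\sum_{n=1}^m\frac{\av{Y_nE}}{s^n}+\frac{\av{Y_{m+1}f}}{s^m}.
\ee
By the energy balance, $\av{Y_nE}=\av{Y_{n-1}\cL E}=-\av{Y_{n-1}\epsilon}$. The operator $Y_{n-1}$ differentiates only finitely many modes, so $Y_{n-1}\epsilon$ is $\nu$ times a local function. Thus every coefficient in the sum is $O(\nu)$. With (\ref{Yf}) we conclude that
\be
|S(s)-1|\le C_m\Big(\frac{\nu}{|s|}+\frac{\sqrt{1+P(s)}}{|s|^m}\Big),\qquad\Real s\ge0,\ |s|\ge1 .
\label{flat}
\ee
Under (H2) this is Eq.~(\ref{res2}).

\subsection{Higher order maxima and minima}

According to (\ref{flat}), the inviscid limit of $S$ approaches $1$ faster than any power of $1/s$. We show that a causal response cannot do this from one side. The underlying principle is the boundary uniqueness theorem of Baouendi and Rothschild \cite{br}: a harmonic function that has one sign on a flat piece of the boundary, and vanishes to infinite order at a point of it, is zero. We prove the two versions we need directly.

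It suffices to show that, for given $M$, every sequence $\nu\to0$ has a subsequence along which (\ref{osc}) eventually holds with fixed $\eta$ and $\Omega$. Indeed, if the oscillation were not persistent, there would be an $M$ and viscosities $\nu_l<1/l$ for which (\ref{osc}) fails with $\eta=1/l$ and $\Omega=l$.

Let $H^2$ be the Hardy space of functions analytic in $\Real s>0$ whose $L^2$ norms on vertical lines are bounded \cite{gar}. By (\ref{pars}), (\ref{fri}), and (H1), $\chi_E$ is uniformly bounded in $H^2$. Along a subsequence it converges weakly to some $\chi_*\in H^2$. The convergence is then pointwise in $\Real s>0$ and weak in $L^2$ on the imaginary axis. Set
\be
G(s)=s\chi_*(s)-1 .
\ee
Since $1/s$ does not belong to $H^2$, we have $G\not\equiv0$.

\subsubsection*{In-phase and out-of-phase response}

For every $m$, the function $(1+s)^mG$ belongs to $H^2$. For $|s|<1$ we use $|G|\le1+|\chi_*|$. For $|s|\ge1$ we use (\ref{flat}) with $m+1$ in place of $m$, together with (\ref{pars}) and Fatou's lemma. Hence $s^mG$ is the product of the two $H^2$ functions $s^m(1+s)G$ and $1/(1+s)$. Such a product has integral zero along the imaginary axis:
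\be
\int_{-\infty}^\infty\omega^m\,G(i\omega)\,d\omega=0,\qquad m=0,1,2,\dots
\label{mom}
\ee

Let $h$ be one of the even functions $\Real G(i\omega)$ and $\omega\Imag G(i\omega)$. Suppose that $h\ge0$, or that $h\le0$, almost everywhere beyond some $\Omega>0$. Then (\ref{mom}) gives
\be
\int_\Omega^\infty(\omega/\Omega)^{2m}|h|\,d\omega\le\int_0^\Omega|h|\,d\omega
\ee
for all $m$. Letting $m\to\infty$ shows that $h=0$ beyond $\Omega$. A compactly supported function whose moments all vanish is zero. By Poisson's formula, $\Real G$ or $\Imag G$ then vanishes in the half-plane. So $G$ is a constant in $H^2$, i.e., $G\equiv0$, which is a contradiction.

Thus each of $\Real G$ and $\Imag G$ takes both signs on sets of positive measure beyond every $\Omega$. Around suitable Lebesgue points we can choose $2M+1$ successive disjoint bounded intervals on which its mean values alternate in sign, starting with a negative one. By weak convergence, the mean values of $\Real S-1$, or of $\Imag S$, tend to these numbers. Picking in each interval a frequency at which the mean value is attained gives (\ref{osc}). This proves Result 2(a).

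\subsubsection*{Response amplitude}

Now assume (H2) as well. The function $P$ is bounded and harmonic in the half-plane, so its uniform bound on the imaginary axis holds throughout $\Real s\ge0$. By (\ref{flat}) there is a uniform $\Omega_0$ with $|S-1|\le1/2$ for $|s|\ge\Omega_0$. In this region the principal logarithms $\ln S$ are analytic and uniformly bounded. For $\Real s>0$ they converge to $g=\ln(1+G)$, and $|g|\le C_m|s|^{-m}$ for all $m$. Being bounded, $g$ has boundary values almost everywhere.

For $\Omega>\Omega_0$ we apply Cauchy's theorem to $s^{2m}g$ in the region $\Real s>0$, $|s|>\Omega$. Estimating the integral over the half circle $|s|=\Omega$ yields
\be
\Big|\int_{|\omega|>\Omega}(\omega/\Omega)^{2m}\Real g(i\omega)\,d\omega\Big|\le\pi\Omega\sup|g| .
\ee
Suppose that the even function $\Real g(i\omega)$ has one sign beyond $\Omega$. Letting $m\to\infty$ shows that it vanishes there. Schwarz reflection then continues $g$ to a bounded analytic function on all of $|s|>\Omega$. This function decays faster than any power, so its Laurent series is zero. Again $G\equiv0$, a contradiction.

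As before, there are $2M+1$ intervals beyond $\Omega_0$ on which the mean values of $\Real g$ alternate in sign. The integral of $\ln S$ over such an interval equals its integral over the other three sides of a rectangle in the right half-plane. By dominated convergence it tends to the integral of $g$. Taking real parts gives (\ref{osc}) for $\ln|S|$ and completes Result 2(b).

Hypothesis (H2) serves only to exclude arbitrarily sharp lines in the spectrum of $E$. For $\Real s\ge\delta>0$ one always has $P(s)\le2\Var E/\delta$. The same argument, applied to $S(\delta+s)$, therefore shows under (H1) alone that $\ln|S(\delta+i\omega)|$ oscillates persistently for every fixed $\delta>0$. This is the compensated amplitude at frequency resolution $\delta$.

\subsection{The GOY model at finite Reynolds number}

In the GOY model the coefficient $\gamma_1$ in (\ref{exp}) can be evaluated. Here $r=|u_1|$ and $\gamma=2\nu k_1^2$. The forced shell belongs only to the triad $(1,2,3)$. It loses energy at the rate $\Pi=-\Real(ik_1u_1^*u_2^*u_3^*)$, and by (\ref{goy}) shells 2 and 3 each receive $\Pi/2$. The $r$-dependent noise terms in $\cL\epsilon$ cancel against $\epsilon_\sigma$. Up to terms independent of $u_1$, we are left with
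\be
\cL\epsilon=2\nu\big(\tfrac12k_2^2+\tfrac12k_3^2-k_1^2\big)\Pi-2\nu^2k_1^4r^2
=9\gamma\Pi-\tfrac12\gamma^2r^2 .
\ee
As $\Pi$ is linear in $u_1$, this gives $\gamma_1=9\gamma\av{\Pi/r^2}-\gamma^2$.

The function $\ln r$ is harmonic in the $u_1$-plane. Hence $\av{\cL\ln r}=0$ reads $\av{\Pi/r^2}=\mu-\nu k_1^2$, with $\mu=\av{(\epsilon_0-\epsilon_\sigma)/r^2}$. Equation (\ref{exp}) now yields
\be
|S(i\omega)|^2=1+\frac{2\gamma_1+\gamma^2}{\omega^2}+O(\omega^{-3})
=1+\frac{36\,\nu k_1^2}{\omega^2}\Big(\mu-\frac{10}{9}\nu k_1^2\Big)+O(\omega^{-3}).
\label{tail}
\ee

The assumption of Result 3(a) is $\nu k_1^2\av{r^2}<2\epsilon_0/3$. Jensen's inequality then gives
\be
\mu\ge\frac{3\epsilon_0}{4\av{r^2}}>\frac98\,\nu k_1^2>\frac{10}{9}\,\nu k_1^2 .
\ee
So $|S|$ approaches $1$ from above and has a maximum. The real analytic function $|S|^2-1$ has no zeros at large $\omega$, and hence only finitely many in all. This proves Result 3(a). It also shows that the limit $\nu\to0$ in Result 2(b) is essential.

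\subsection{The dyadic shell model}

The dyadic model of Desnyansky and Novikov \cite{dn} has real amplitudes $u_1,\dots,u_N$, wave numbers $k_n=2^n$, and
\be
B_n=k_{n-1}u_{n-1}^2-k_nu_nu_{n+1},\qquad u_0=u_{N+1}=0 .
\ee
The forced mode is $u_1>0$. We choose $N$ such that $\theta=\nu k_N^{4/3}$ stays between two positive constants. To verify (H1) we adapt the Lyapunov function of Ref.~\cite{cfp}, the squared distance from the Kolmogorov fixed point. For white noise on the first shell alone, uniform moment bounds were obtained in Ref.~\cite{fgv}.

Put $v_n=k_n^{1/3}u_n$ and $\Psi=\sum_nk_n^{-1/3}u_n$, so that $|\Psi|\le C\sqrt E$. Then
\be
\sum_nk_n^{-1/3}B_n=2^{-1/3}\sum_{n<N}\big(v_n^2-v_nv_{n+1}\big)=2^{-4/3}\big(R-v_N^2\big),
\qquad R=v_1^2+\sum_{n<N}(v_{n+1}-v_n)^2 .
\ee
Since $v_n^2\le nR$, we have $E\le CR$. Since $\epsilon=\nu\sum_nk_n^{4/3}v_n^2$, we have $v_N^2\le\epsilon/\theta$. The viscous part of $\cL\Psi$ is $-\nu\sum_nk_n^{4/3}v_n\ge-\epsilon/2-C\theta$, and the contribution of the force is positive. Altogether,
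\be
\cL\Psi\ge cE-C_1\epsilon-C
\ee
with uniform positive constants.

For a large constant $C_2$, the function $U=C_1E-\Psi+C_2$ is comparable to $1+E$. By (\ref{bal}) the dissipation rate cancels from the bound on $\cL U$, leaving $\cL U\le C-c'U$. Also $\sum_j\sigma_j^2(\partial_jU)^2\le CU$. For integer $p\ge1$ we obtain
\be
0=\av{\cL U^p}\le-c'p\av{U^p}+C_p\av{U^{p-1}} .
\ee
Induction on $p$ gives (H1), which proves Result 3(b).

\section{Conclusions}
\label{sec4}

We have derived the response maxima of modulated turbulence from the equations of motion, with all fluctuations included. The main maximum follows from causality, the energy balance, and the weak damping of the forced modes. It needs no sharp cascade time. Fluctuations can lower it only by broadening it, since its logarithmic area is at least $\omega_c-\pi\nu k_f^2$. This accounts for its appearance in systems as different as the GOY model, REWA, and direct simulations \cite{II,kuc}.

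In local cascade models the higher maxima and minima survive as well. Their number grows without bound with the Reynolds number, however broad the distribution of the cascade time may be. The conclusion of Ref.~\cite{II}, that fluctuations remove them, thus cannot hold asymptotically under our hypotheses. There is no conflict with the data of that work. By (\ref{res2}) the higher extrema decay faster than any power of the frequency, and in the GOY model the sequence of crossings ends at finite viscosity, by (\ref{tail}).

The results have three limitations. First, they concern the compensated amplitude in linear response, and we do not claim that $A$ itself is nonmonotonic. Second, the uniform constants depend on the noise, and the argument for Result 2 gives no numerical values for the positions and heights of the higher extrema. Third, the bounds on the energy statistics are hypotheses for GOY, REWA, and the Navier-Stokes equation. We have proved (H1) only for the dyadic model, and (H2) for none. The inequalities (\ref{res1}) and the expansion (\ref{tail}) need neither.

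Result 2 does not extend directly to the full Navier-Stokes equation, in which the forced modes strain all smaller eddies. The $\omega^{-3}$ range found in closures \cite{bos} suggests that (\ref{res2}) fails there for $m>3$. If so, the mechanism that forces the higher maxima is specific to local cascades. Whether real turbulence has a second maximum remains open.

\end{document}
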